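\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{formula}[theorem]{}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\begin{center}{\large\bf Linking numbers and the top group of knot Floer
homology: a problem in geography.}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The top group of the knot Floer homology of a knot is a graded vector space.
Cheng, Hedden and Sarkar asked whether its Poincar\'e polynomial can be an
arbitrary nonzero Laurent polynomial with nonnegative integer coefficients.
We prove that it can.

The method is suggested by Przytycki's $q$-homotopy polynomial, a state sum
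whose exponents are linking numbers. We build families of knots whose top
groups are given by such a sum. We also answer the other two questions of
Cheng, Hedden and Sarkar, which concern the Grothendieck group of links under
Murasugi sum.
\end{abstract}

\section{Introduction}

Once an invariant of knots is found, one wants to know which values it takes.
For Alexander's polynomial (1928) the answer was given by Seifert (1934), who
let the bands of a surface link each other in a prescribed way. For the knot
Floer homology of Ozsv\'ath, Szab\'o and Rasmussen \cite{OS-1,Ra} this is
called the geography problem. Here there are restrictions beyond the classical
ones, found by Hedden and Watson \cite{H-W} and by Baldwin and Vela-Vick
\cite{B-V}.

The part of knot Floer homology closest to the geometry of a knot is the
{\it top group}, the nonzero group of highest Alexander grading. It lies at
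the genus \cite{OS-2}, and its rank is determined by the complement of a
minimal genus Seifert surface \cite{Ju-2}. Ni showed that the rank is
multiplicative under Murasugi sum \cite{Ni}. Cheng, Hedden and Sarkar proved
the same for the Poincar\'e polynomial. They noted that the known restrictions
say nothing about the top group, and asked whether every Laurent polynomial
with nonnegative integer coefficients comes from some link in $S^3$
\cite[Question 1.4]{CHS}.

We show that every nonzero one comes from a knot. The guiding idea is taken
from Przytycki's $q$-homotopy skein theory \cite{Pr}. There self-crossings are
invisible, and a mixed crossing change multiplies some states of a state sum
by $q^{\pm2}$, without creating or destroying any state. We find an operation
on Seifert surfaces which acts on the top group in this way.

\section{Definitions}

The values of the Poincar\'e polynomial recorded in \cite{CHS} are the
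monomials (fibered links) and, up to monomials, the positive integers (twist
knots) and $1+q$ (the Kinoshita--Terasaka knot). Further families follow from
computations such as Hedden's for Whitehead doubles \cite{He}. Murasugi sums
give products of known values, so they cannot produce a new irreducible
polynomial. As far as we know, the question has remained open. We state the
answer below and reduce it to a state sum in Section 3. The state sum is
realized by knots in Sections 4 and 5. Section 6 answers Questions 1.9 and
1.10 of \cite{CHS}.\footnote{We follow the numbering of the arXiv version of
\cite{CHS}.}

Floer homology is taken with coefficients in $\Z/2$. We write $\HFK_k(K,a)$
for the group in Maslov grading $k$ and Alexander grading $a$.

\begin{definition}
The top polynomial of a knot $K\subset S^3$ of genus $g(K)$ is
$$P_K(q)=\sum_k \dim\HFK_k(K,g(K))\,q^k .$$
We write $f\doteq f'$ if $f=q^kf'$ for some $k\in\Z$.
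\end{definition}

\begin{theorem}\label{main}
Every nonzero Laurent polynomial with nonnegative integer coefficients is the
top polynomial of a knot in $S^3$. The knot can be chosen to have a minimal
genus Seifert surface whose complement is a handlebody.
\end{theorem}

A {\it sutured manifold} is a compact oriented 3-manifold $M$ with a system of
curves $\gamma\subset\partial M$, the sutures, which meets every component of
$\partial M$ and is the common boundary of two complementary subsurfaces $R_+$
and $R_-$. Exchanging $R_+$ and $R_-$ gives $\overline M$. A {\it product} is
$F\times[-1,1]$ with $\gamma=\partial F\times\{0\}$. The {\it complement} of a
Seifert surface $F$ is the exterior of $F\times[-1,1]$, with the same sutures.

A {\it diagram} $(S,\alpha,\beta)$ is a compact oriented surface without closed
components, with two equally large families of disjoint, homologically
independent curves. It describes $S\times[-1,1]$ with 2-handles attached along
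$\alpha\times\{-1\}$ and $\beta\times\{1\}$. Then $(-S,\beta,\alpha)$ describes
$\overline M$. Attaching a band to $\partial S$ attaches to $M$ a 1-handle with
both feet on $\gamma$, which we call a {\it product handle}. For generators
$x,y$ choose 1-chains $\xi\subset\alpha$ and $\eta\subset\beta$ from $x$ to
$y$, and put $\epsilon(x,y)=[\xi-\eta]\in H_1(M)$. Two generators are in the
same {\it class} if $\epsilon(x,y)=0$.

We use the following known properties.

\begin{theorem}\label{known}\
\begin{enumerate}
\item[(1)] \cite{OS-1,OS-2} The genus $g(K)$ is the largest $a$ with
$\HFK(K,a)\neq0$. The groups do not depend on the orientation of $K$, and
$\HFK_k(K,a)\cong\HFK_{k-2a}(K,-a)$. Also $P_{K\#K'}=P_KP_{K'}$.
\item[(2)] Every monomial $q^k$, $k\in\Z$, is the top polynomial of a fibered
knot.\footnote{For a fibered knot the exponent is, up to a sign convention,
the Hopf invariant of the plane field of the open book (\cite{OS-3}; see
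\cite[Section 1]{CHS}). Every homotopy class of plane fields contains a contact
structure \cite{Lu}, and every contact structure is supported by an open book
with connected binding \cite{Gi}.}
\item[(3)] \cite{Ju-1,FJR} If $H_2(M)=0$, any diagram of $M$ computes the
sutured Floer homology $SFH(M)$. The differential counts discs whose domains
avoid $\partial S$. The splitting of $SFH(M)$ into classes, the differences
$\epsilon$ between them, and the relative $\Z/2$-grading given by the signs of
generators are independent of the diagram.
\item[(4)] \cite[Theorem 1.5]{Ju-2} If $M$ is the complement of a genus $g$
Seifert surface of $K$, then $\dim SFH(M)=\dim\HFK(K,g)$.
\item[(5)] \cite{Li} Let $D$ be a domain from $x$ to $y$ in a Heegaard diagram
of $S^3$, with $n_w(D)=0$. The Maslov gradings satisfy
$gr(x)-gr(y)=e(D)+n_x(D)+n_y(D)$. Here $e$ is the Euler measure and $n_x$ is
the sum of the average multiplicities at the points of $x$.
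\end{enumerate}
\end{theorem}

\section{A homotopy polynomial for a theta graph}

Let $L$ be a link with $r$ components and linking numbers $l_{ij}$. Przytycki
identifies its homotopy polynomial $HP_L(q,t,z)$ with a dichromatic polynomial
of the linking graph \cite[Section 3]{Pr}. For a positive integer $t$, his
deletion--contraction rule gives
$$HP_L(q,t,q^{-1}-q)=\sum_{s:\{1,\dots,r\}\to\{1,\dots,t\}}\ \
\prod_{i<j,\ s(i)\neq s(j)}q^{2l_{ij}} .$$
The states do not depend on the linking, but their exponents do. In
\cite[Formula 4.4]{Pr} each linking number even has a monomial to itself, and
this is used to read the linking numbers from the polynomial. We go in the
opposite direction, and prescribe a polynomial by choosing linking numbers.

Let $\Theta\subset S^3$ be a graph with two vertices and $n$ edges
$e_1,\dots,e_n$, all running from the first vertex to the second. The edges
will be our states. Let $U_i$ be a small meridian of $e_i$, so that
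$lk(U_i,e_j-e_k)=\delta_{ij}-\delta_{ik}$.

\begin{definition}
For $d\in\Z^n$ and a 1-cycle $U$ in $S^3-\Theta$ put
$$W_d(U)=\sum_{i=1}^n q^{\,d_i+2\,lk(U,\,e_i-e_1)} .$$
\end{definition}

This polynomial ignores crossings of $U$ with itself. At a mixed crossing of
$U$ with $e_j$, $j\neq1$, it satisfies a relation of the $q$-homotopy type,
$$q^{-1}W_d(U_+)-qW_d(U_-)=(q^{-1}-q)W^{(j)},$$
where $W^{(j)}$ is the sum with the $j$-th state deleted. For $m\in\Z^n$ we
have

\begin{formula}\label{W}
$$W_d(m_1U_1+\dots+m_nU_n)\doteq\sum_{i=1}^n q^{d_i+2m_i}.$$
\end{formula}

\begin{theorem}\label{family}
Let $\sigma_1,\dots,\sigma_n\in\{\pm1\}$. There are integers $d_i$ with
$(-1)^{d_i}=\sigma_i$, and knots $K_m\subset S^3$ for $m\in\Z^n$, such that
$$P_{K_m}\doteq W_d(m_1U_1+\dots+m_nU_n).$$
The knots $K_m$ have minimal genus Seifert surfaces with one and the same
sutured complement, which is a handlebody.
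\end{theorem}

Theorem \ref{family} implies Theorem \ref{main}. Write the given polynomial as
$f=q^{p_1}+\dots+q^{p_n}$, with repetitions allowed. Take
$\sigma_i=(-1)^{p_i}$, and then $m_i=(p_i-d_i)/2$. By Formula \ref{W},
$P_{K_m}\doteq f$. A connected sum with a fibered knot corrects the power of
$q$, by Theorem \ref{known}(1),(2). The complement of the new Seifert surface
is a boundary connected sum of two handlebodies.

\begin{example}
For $n=2$ we get $1+q^N$ for every $N$. Thus the two generators of a top group
of rank two can be any distance apart. Up to a shift, all even $N$ occur with
a single Seifert surface complement, and so do all odd $N$.
\end{example}

The plan of the proof of Theorem \ref{family} is as follows.
\begin{enumerate}
\item[(i)] We enlarge a given sutured submanifold of $S^3$, by product handles,
to the complement of a Seifert surface $F$.
\item[(ii)] We compute the graded top group from a chain complex which does not
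change when $S^3$ is cut along $F$ and reglued.
\item[(iii)] We show that certain regluings change the grading of this complex
by twice a linking number.
\item[(iv)] We apply this to a neighborhood of $\Theta$ which has one generator
for each edge.
\end{enumerate}

\section{Product handles and Seifert surfaces}

The next theorem is a topological counterpart of the existence of partial open
books, due to Honda, Kazez and Mati\'c \cite{HKM}, and the move in steps (b)
and (c) is modeled on a bypass. We give a direct proof.

\begin{theorem}\label{drill}
Let $X\subset S^3$ be a nonempty sutured submanifold, not necessarily
connected, with $\chi(R_+)=\chi(R_-)$ and with nonempty connected exterior.
Then product handles can be attached to $X$ inside $S^3$ so that the result is
the complement of a Seifert surface of a knot.
\end{theorem}

\begin{proof}
Give the exterior $N$ the sutures of $X$. Attaching a product handle to $X$
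{\it drills} from $N$ a proper arc with ends on $\gamma$, and the new sutures
run twice along the tube. Any such arc can be drilled, and we may add full
turns to the pair of strands. We have to turn $N$, by drilling, into a product
with one suture.

Call a sutured manifold {\it good} if drilling can turn it into a product. A
{\it product disc} is a proper disc whose boundary crosses $\gamma$ twice. If
cutting $N$ along a product disc gives $N'$, then $N$ is $N'$ with a product
handle attached. In this case $N$ is good whenever $N'$ is. Indeed, the
drilling of $N'$ can be done away from the feet of the handle, and a product
with a product handle attached is a product. So we are free both to drill and
to cut along product discs. Both operations preserve the equality
$\chi(R_+)=\chi(R_-)$.

\begin{enumerate}
\item[(a)] A compact connected 3-manifold with nonempty boundary becomes a
handlebody when suitable proper arcs are removed. Slide their ends onto
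$\gamma$ and drill them. We may now assume that $N$ is a handlebody.

\item[(b)] Suppose that $N$ has positive genus. Choose a nonseparating meridian
disc $\Delta$ which crosses $\gamma$ in $2k>0$ points. If $k>1$, let
$p_1,p_2,p_3$ be consecutive points of $\partial\Delta\cap\gamma$. Drill the
chord of $\Delta$ from $p_1$ to $p_3$, letting the two new strands make one
half-turn relative to $\Delta$. This respects $R_\pm$, because the arcs
$p_1p_2$ and $p_2p_3$ lie on opposite sides of $\gamma$. Each of the two lines
in which $\Delta$ meets the tube is crossed once by the sutures. So $\Delta$
falls into a product disc $\Delta'$, containing $p_2$, and a disc which crosses
the sutures $2k-2$ times. Cutting along $\Delta'$ gives back the same
handlebody, with new sutures and with $k$ lowered by one. When $k=1$ we cut
along $\Delta$ and lower the genus. We may now assume that $N$ is a ball.

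\item[(c)] A ball with one suture is a product. Suppose there are $r>1$
sutures. Consider the tree whose vertices are the components of $R_\pm$ and
whose edges are the sutures. It is not a star, since for a star the two Euler
characteristics would be $r$ and $2-r$. So it contains a path with three edges.
This gives an arc in $\partial N$ which meets $\gamma$ exactly in its ends
$p_1,p_3$ and in one crossing point $p_2$, lying on three different sutures.
Push the arc into $N$, drill it with a half-turn as in (b), and cut along the
product disc $\Delta'$ which it swept out. The drilling joins the sutures
through $p_1$ and $p_3$. The cut joins the result to the suture through $p_2$.
We get a ball with $r-2$ sutures. By induction, $N$ is good.

\item[(d)] Thus drilling turns the original $N$ into $F\times[-1,1]$, and $F$
is connected because $N$ is. If there are several sutures, take an arc in $R_+$
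joining two of them, push it in, and drill it with one full turn. The disc it
swept out is a product disc, and cutting along it restores the previous
sutures. (This is the plumbing of a Hopf band.) So the drilled manifold is
again a product, and it has one suture fewer. We repeat until one is left.
\end{enumerate}
\end{proof}

\section{The top group and twisting}

Let $F$ be a Seifert surface of genus $g$ for a knot $K\subset S^3$, and let
$M$ be its complement. Then $H_2(M)=0$. Let $(S,\alpha^0,\beta^0)$ be a diagram
of $M$, with $S\subset M$ and $\partial S=K$. We extend it to a Heegaard
diagram adapted to $F$, of the kind used in \cite{OS-3,Ni,Ju-2,CHS}.

Put $\Sigma=S\cup F$. Two points $z,w$ divide $K$ into arcs $I_\alpha$ and
$I_\beta$. Choose disjoint arcs $a_1,\dots,a_{2g}$ with ends in $I_\alpha$
which cut $F$ into a disc. Choose $b_1,\dots,b_{2g}$ in the same way, with ends
in $I_\beta$. Compressing $S$ along $\alpha^0$ gives a parallel copy of $F$.
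Hence there are disjoint arcs $a_k'\subset S-\alpha^0$ such that $a_k\cup a_k'$
bounds a vertical disc between these two copies. Define
$b_k'\subset S-\beta^0$ similarly, and put
$$\alpha=\alpha^0\cup\{a_k\cup a_k'\},\qquad
\beta=\beta^0\cup\{b_k\cup b_k'\}.$$
The arc $I_\beta$ misses $\alpha$, and $I_\alpha$ misses $\beta$. So
$(\Sigma,\alpha,\beta,z,w)$ is a doubly pointed Heegaard diagram of $K$. With
the appropriate naming of $z$ and $w$, the Alexander grading of a generator is
the number of its points in $F$, minus $g$ \cite[Proposition 2.6]{CHS}.

Let $C$ be spanned by the {\it outer} generators, those with all points in $S$.
Then $(C,\partial)$ computes $\HFK(K,-g)$. Let $\partial_0$ be the part of
$\partial$ which counts domains of multiplicity zero on $F$. Every curve meets
$S$ in a connected set. So for outer $x,y$ we can choose the chains $\xi,\eta$
inside $S$, and we get a class $\epsilon(x,y)=[\xi-\eta]\in H_1(M)$.

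\begin{lemma}\label{outer}\
\begin{enumerate}
\item[(a)] $(C,\partial_0)$ is the complex of a diagram of $\overline M$, and
the differences between its classes are the $\epsilon(x,y)$. Its relative
$\Z/2$-grading is the Maslov grading modulo 2.
\item[(b)] $H(C,\partial_0)\cong\HFK(K,-g)$ as Maslov graded vector spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is a case of Juh\'asz's decomposition of a diagram \cite{Ju-2}. For
each of the $4g$ arcs $a_k',b_k'$, attach a thin band to $S$ at its ends and
close the arc through the band. Together with $\alpha^0$ and $\beta^0$ this
gives a diagram on a surface $S'$. Its generators are the outer generators,
with the same signs. Its domains which avoid $\partial S'$ are exactly the
domains in $\Sigma$ which avoid $F$. So its complex is $(C,\partial_0)$, if we
use almost complex structures which agree over $S$.

Each new 2-handle cancels the 1-handle coming from its band. The underlying
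manifold is therefore still $M$, containing $S$ as before, and this identifies
the classes $\epsilon$. On $\partial M$, the new handles transfer strips along
the $a_k$ from $R_-$ to $R_+$, and strips along the $b_k$ from $R_+$ to $R_-$.
What remains of the old $R_+$ is a disc, which we can shrink onto $I_\alpha$.
So the new $R_+$ is isotopic to a neighborhood of $I_\alpha\cup\bigcup a_k$ in
the old $R_-$, and hence to the old $R_-$ itself. Thus the diagram describes
$\overline M$.

(b) Since the ambient manifold is $S^3$, there is exactly one domain $D(x,y)$
from $x$ to $y$ with $n_w=0$. Choose a point in each component of
$F-(\alpha\cup\beta)$, and add the multiplicities of $D(x,y)$ at these points.
By uniqueness the sum has the form $h(x)-h(y)$. It is nonnegative for a
holomorphic disc, and then it vanishes only if the domain avoids $F$. So $h$
filters $(C,\partial)$, and the associated graded complex is $(C,\partial_0)$.
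Consequently
$$\dim\HFK_k(K,-g)\leq\dim H_k(C,\partial_0)\quad\mbox{for every }k.$$
Now $\overline M$ is the complement of $F$ with the opposite orientation. By
(a) and Theorem \ref{known}(1),(4), the two sides have the same sum over $k$.
So each inequality is an equality.
\end{proof}

Let $T_1,\dots,T_n$ be disjoint subsurfaces in the interior of $F$, each of
genus one with two boundary curves, $\partial T_j=c_j-c_j'$. Assume that

\begin{formula}\label{unlink}
the $2n$ curves $c_j,c_j'$ form an unlink, and $F$ induces the zero framing on
each of them.
\end{formula}

Let $t_c$ denote the Dehn twist along $c$. For $m\in\Z^n$ put
$$\varphi=\prod_{j=1}^n\bigl(t_{c_j}t_{c_j'}^{-1}\bigr)^{m_j},$$
and replace each arc $b_k$ by $\varphi(b_k)$. This cuts $S^3$ along $F$ and
reglues it. Equivalently, it performs surgeries with coefficients $\pm1/m_j$ on
an unlink, that is, Stallings twists \cite{St}. The result is again $S^3$, and
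$\partial F$ becomes a knot $K_m$. The complement of $F$ is still $M$. The new
diagram is one of the kind described above for $K_m$, and it agrees with the
old one on $S$. So $(C,\partial_0)$ and $\epsilon$ are unchanged, and Lemma
\ref{outer} applies to every $K_m$. Only the Maslov grading changes. We call
it $gr_m$.

The next lemma is a Floer analogue of the action of such maps on winding
numbers, which was studied by Chillingworth and Johnson \cite{Ch,Jo}.

\begin{lemma}\label{twist}
There are signs $\kappa_1,\dots,\kappa_n$ such that for all $m$ and all outer
generators $x,y$,
$$gr_m(x)-gr_m(y)=gr_0(x)-gr_0(y)
+2\sum_{j=1}^n\kappa_j\,m_j\,lk(c_j,\epsilon(x,y)).$$
\end{lemma}

\begin{proof}
Every sign $\pm$ below depends only on orientation conventions, and not on
$x$, $y$ or $m$. Let $D=D(x,y)$ in the old diagram. Then $\partial D$ is
$\xi-\eta$ plus a combination of whole curves of $\alpha$ and $\beta$. The part
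of $\partial D$ in $\beta\cap F$ is a chain $B=\sum v_kb_k$. Put
$k_j=B\cdot c_j$. Since $c_j-c_j'$ bounds in $F$, also $k_j=B\cdot c_j'$.

\begin{enumerate}
\item[(a)] {\it The linking number.} Cap the whole curves in $\partial D$ with
their discs. This gives a 2-chain in $S^3$ with boundary $\xi-\eta$. Push $c_j$
slightly off $\Sigma$, to the side of the $\beta$-discs. It then meets the
chain only in the discs bounded by the curves $b_k\cup b_k'$, once for each
point of $c_j\cap b_k$. Hence $k_j=\pm lk(c_j,\epsilon(x,y))$.

\item[(b)] {\it The new domain.} Take $\varphi$ to be supported in thin annuli
around the curves $c_j,c_j'$, which the $b_k$ cross in straight segments. The
cycle $\varphi(B)-B$ lies in these annuli, and is homologous there to
$\sum_j\pm m_jk_j(c_j-c_j')$. So it is the boundary of a 2-chain
$$E=\sum_j\pm m_jk_jT_j+(\mbox{a chain in the annuli}).$$
Then $D'=D+E$ is a domain from $x$ to $y$ in the new diagram. As $E$ lies in
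the interior of $F$, we have $n_w(D')=0$, $n_x(D')=n_x(D)$ and
$n_y(D')=n_y(D)$.

\item[(c)] {\it The Euler measure.} Choose a metric on $\Sigma$ in which the
annuli are flat cylinders with geodesic cores $c_j,c_j'$, and in which $\alpha$
and $\beta$ meet at right angles in $S$. Let $\Omega$ be the curvature form and
$k_g$ the geodesic curvature. The Gauss--Bonnet formula, summed over regions,
gives
$$2\pi e(D)=\int_D\Omega+\int_{\partial D}k_g\,ds ,$$
and the same for $D'$. Crossings in $F$ need no correction, whatever their
angles, because they are not corners of the domain: the alternating sum of the
four adjacent multiplicities is zero. An arc which crosses a flat cylinder
transversely to its circles, and is perpendicular to them at both ends, has
total geodesic curvature zero. So the boundary integrals for $D$ and $D'$ are
equal. Moreover $\Omega=0$ on the annuli, and
$\int_{T_j}\Omega=2\pi\chi(T_j)=-4\pi$. Therefore
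$$e(D')-e(D)=\frac1{2\pi}\int_E\Omega=\sum_j\pm2m_jk_j .$$
\end{enumerate}
The lemma now follows from Theorem \ref{known}(5).
\end{proof}

\noindent{\it Proof of Theorem \ref{family}:\/}
Take two oriented circles $\alpha^0,\beta^0$ with $n$ common points
$x_1,\dots,x_n$. Thicken their union to an oriented surface $S_0$ in which they
cross at $x_i$ with sign $\sigma_i$. Let $M_0$ be the sutured manifold of this
diagram. It is a regular neighborhood of the cores of its two 2-handles
together with the arcs $x_i\times[-1,1]$. So it consists of two balls joined by
$n$ 1-handles, and we can embed it in $S^3$ as a neighborhood of $\Theta$, with
$x_i$ corresponding to $e_i$. Then $\epsilon(x_i,x_j)=\pm(e_i-e_j)$, with one
sign for all $i,j$.

For each $j$, let $T_j$ be a thin flat annulus with core $U_j$, with a small
trivial handle added. The boundaries of the $T_j$ form an unlink with zero
framings. Let $X$ be the disjoint union of $M_0$ and the products
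$T_j\times[-1,1]$. It is a neighborhood of a graph, so its exterior is
connected, and it has $\chi(R_+)=\chi(R_-)$. By Theorem \ref{drill}, product
handles enlarge $X$ to the complement $M$ of a Seifert surface $F$ of a knot.
Since $M$ is connected and is made of handlebodies and 1-handles, it is a
handlebody.

The surfaces $T_j\times\{1\}$ lie in $R_+(M)$, which is parallel to $F$. We
shrink them slightly and push them into $F$. Then condition \ref{unlink} holds,
and $c_j$ is isotopic to $\pm U_j$ in $S^3-M_0$. This defines the knots $K_m$.

A diagram $(S,\alpha^0,\beta^0)$ of $M$ is obtained by attaching bands to the
disjoint union of $S_0$ and the $T_j$. Its generators are $x_1,\dots,x_n$.
Every region touches $\partial S$, so the differential is zero. The same is
true for the diagram $(-S,\beta^0,\alpha^0)$ of $\overline M$. The $n$
generators lie in different classes, because the linking numbers with the $c_j$
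tell them apart.

By Lemma \ref{outer}(a) and Theorem \ref{known}(3), $H(C,\partial_0)$ is
one-dimensional in each of $n$ classes $s_1,\dots,s_n$, and zero in all others.
The difference between $s_i$ and $s_j$ is $\pm(e_i-e_j)$. If $d_i$ is the
$gr_0$-degree of the homology in $s_i$, then $(-1)^{d_i}\sigma_i$ does not
depend on $i$. Adding 1 to all $d_i$ if necessary, we get
$(-1)^{d_i}=\sigma_i$.

By Lemma \ref{twist}, $gr_m-gr_0$ is constant on each class. On $s_i$ it equals
$\pm2m_i$ plus a number independent of $i$, with a sign independent of $m$.
Replacing some of the parameters $m_i$ by their negatives makes all these signs
positive. By Lemma \ref{outer}(b), the Poincar\'e polynomial of
$\HFK(K_m,-g)$ is $\sum_iq^{d_i+2m_i}$, up to a power of $q$. This group is
nonzero, so $g(K_m)=g$. Theorem \ref{known}(1) and Formula \ref{W} complete the
proof. $\Box$

\begin{remark}
The isomorphism of \cite[Theorem 1.5]{Ju-2} holds over $\Z$, and our diagram
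gives $SFH(M;\Z)=\Z^n$. So the integral top groups of our knots are free, and
Theorem \ref{main} holds with coefficients in any field.
\end{remark}

\section{Murasugi sums}

A Seifert surface of a link has no closed components, but may be disconnected.
Call it {\it minimal} if it has maximal Euler characteristic. Murasugi sums of
minimal surfaces are minimal \cite{Ga}. Following \cite{CHS}, let $\cal K$ be
the free abelian group on oriented links, modulo the relations
$[L_1*L_2]=[L_1]+[L_2]$ for all Murasugi sums along minimal surfaces. Let
$\cal Q$ be the multiplicative group of quotients of nonzero polynomials in $q$
with nonnegative rational coefficients. By \cite{CHS}, the top polynomial
extends to a homomorphism $P:{\cal K}\to{\cal Q}$, and the least first Betti
number of a Seifert surface gives a homomorphism $b:{\cal K}\to\Z$.

On the subgroup generated by fibered links, $P\oplus b$ is injective by the
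theorem of Giroux and Goodman \cite{G-G}. Question 1.9 of \cite{CHS} asks
whether $P\oplus b$ is an isomorphism. Question 1.10 asks whether the image of
$P$ has a subgroup of infinite rank on which evaluation at $q=1$ is trivial.
The answers are no and yes.

\begin{theorem}\label{groth}\
\begin{enumerate}
\item[(a)] $P\oplus b:{\cal K}\to{\cal Q}\oplus\Z$ is onto. In particular, the
image of $P$ contains the independent elements $(1+q^{2^k})/2$, $k\geq0$, all
of which equal $1$ at $q=1$.
\item[(b)] The kernel of $P\oplus b$ has infinite rank.
\end{enumerate}
\end{theorem}

For (b) we need further homomorphisms. Let $J$ be a hyperbolic knot with group
$\pi_J$. For a group $H$, let $\nu_J(H)$ be the number of conjugacy classes of
subgroups of $H$ isomorphic to $\pi_J$. We will use the following observation.
If $Y$ is a hyperbolic 3-manifold of finite volume, then a subgroup of
$\pi_1(Y)$ isomorphic to $\pi_J$ has index $vol(J)/vol(Y)$. Indeed, a compact
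core of the corresponding cover has Euler characteristic zero, so it is bounded
by tori. The cover therefore has finite volume, and Mostow--Prasad rigidity
applies.

\begin{lemma}\label{nu}
If $F$ is a minimal Seifert surface of $L$, then $\nu_J(\pi_1(S^3-F))$ is finite
and depends only on $L$. It defines a homomorphism $\nu_J:{\cal K}\to\Z$.
\end{lemma}

\begin{proof}
Let $G=\pi_1(S^3-L)$, let $\lambda:G\to\Z$ be the linking number with $L$, and
let $H=\pi_1(S^3-F)$. The surface $F$ is incompressible and its complement is
connected. So $H\subset\ker\lambda$, and $G$ acts on a tree with one orbit of
vertices, with vertex group $H$ and free edge groups. We claim that every
subgroup $\Gamma\cong\pi_J$ of $\ker\lambda$ fixes a vertex. The vertex is then
unique, because $\Gamma$ is not free. It follows that $\nu_J(H)$ is the number
of $G$-conjugacy classes of such subgroups, which does not involve $F$.

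By an innermost disc argument, splitting spheres for $L$ can be chosen disjoint
from $F$. Since $\Gamma$ is neither cyclic nor a free product, the Kurosh
theorem lets us assume that $L$ is not split. Consider the JSJ decomposition of
its exterior. If $\Gamma$ fixed no vertex of the JSJ tree, the exterior of $J$
would contain an essential surface with abelian fundamental group \cite{C-S},
which it does not. So $\Gamma$ is conjugate into $\pi_1(Y)$ for a JSJ piece
$Y$. This piece is not Seifert fibered, because $\Gamma$ contains $\Z^2$ and
has no nontrivial cyclic normal subgroup. So $Y$ is hyperbolic, and $\Gamma$
has index $vol(J)/vol(Y)$. This proves finiteness, and shows that $\lambda$
vanishes on $\pi_1(Y)$.

Isotope $F$ to meet the JSJ tori minimally. The Thurston norm of $\lambda$ is
the sum of the norms of its restrictions to the pieces
\cite[Proposition 3.5]{E-N}, and $F$ realizes it. Hence $\chi(F\cap Y)=0$. So
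$F\cap Y$ consists of incompressible annuli, which are parallel to
$\partial Y$. Some component of $Y-F$ therefore carries $\pi_1(Y)$, and
$\Gamma$ is conjugate into $H$. This proves the claim.

In a Murasugi sum, the summing sphere meets the complement of the surface in an
open disc. So $\pi_1(S^3-F_1*F_2)$ is the free product of the groups
$\pi_1(S^3-F_i)$, and $\nu_J$ is additive by the Kurosh theorem.
\end{proof}

\noindent{\it Proof of Theorem \ref{groth}:\/}
(a) Theorem \ref{main} shows that $P$ is onto. Let $A$ be the positive Hopf
link. Then $2[A]$ is the class of the right-handed trefoil, whose top
polynomial is 1. As $\cal Q$ has no torsion, $P[A]=1$, while $b[A]=1$. So
$P\oplus b$ is onto. The polynomials $1+q^{2^k}$ are distinct and irreducible,
which gives the independence.

(b) Let $Wh(J)$ be a Whitehead double of $J$. Its genus one surface is the
plumbing of a Hopf band and an annulus with core $J$, so the complement has
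group $\pi_J*\Z$. By the observation on volumes, $\nu_J[Wh(J)]=1$, and
$\nu_{J'}[Wh(J)]=0$ if $vol(J')<vol(J)$. Theorem \ref{main} gives a knot $K(J)$
with the same top polynomial as $Wh(J)$, and with a minimal surface whose
complement has free fundamental group. All $\nu_{J'}$ vanish on $K(J)$ and on
$A$. The element
$$u_J=[Wh(J)]-[K(J)]+\bigl(2g(K(J))-2\bigr)[A]$$
lies in the kernel of $P\oplus b$. Choose hyperbolic knots $J_1,J_2,\dots$ with
strictly increasing volumes. The matrix $\bigl(\nu_{J_k}(u_{J_l})\bigr)$ is
triangular with ones on the diagonal, so the $u_{J_l}$ are linearly
independent. $\Box$

\section{Speculation}

Theorem \ref{groth} does not determine the isomorphism type of $\cal K$, which
is Problem 1.8 of \cite{CHS}. A Murasugi sum places the complements of its two
summands in disjoint balls. This suggests that a complete invariant should
record how the non-product parts of a complement are knotted and linked in
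$S^3$, somewhat as the linking graph does in \cite{Pr}.

One can also ask the geography question for special classes of knots. Our
construction gives no useful information on the least genus in which a given
polynomial occurs. The top polynomial of a strongly quasipositive knot has a
nonzero constant term, and we do not know whether this is the only restriction.

\end{document}
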